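# Poisson theory for the connectivities of scale-free random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scale-free model of growing networks leads to a power-law connectivity distribution, but a measurement returns the histogram of one network, whose entries are correlated. Here we determine on which sets of connectivities this histogram is asymptotically indistinguishable from independent Poisson counts. For a network of $n$ vertices, this happens if and only if the squared densities of the set in the intervals $[2^l,2^{l+1})$, damped beyond the cutoff $\sqrt n$, have a vanishing sum. For connectivities up to $n^{1/4}$ we find the Hellinger error to within a constant factor. The method also yields a Gumbel law for the first missing connectivity, and shows that the number of distinct connectivities is Gaussian, with a variance smaller than independence would give.

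## 1. Introduction

Many solvable models of statistical physics rest on one simplification: each element responds to the average of the others, and is otherwise independent of them. The same idea has been useful for systems whose elements form an irregular network, such as web pages joined by links or papers joined by citations. The first quantity measured in such a network is usually its connectivity histogram, the number $N_k$ of vertices with $k$ edges.

Barabási and Albert (BA) reported that these histograms follow power laws, and traced this to growth and preferential attachment [1]. Barabási, Albert and Jeong then solved the resulting scale-free model in the mean-field approximation [2]. If every new vertex brings $m$ edges, the $i$th of $n$ vertices is predicted to have connectivity $m(n/i)^{1/2}$, and the connectivity distribution to decay as $k^{-3}$.

That calculation describes an average, while data come from a single network. To compare the two, one needs the joint law of the $N_k$, and a common choice is to treat them as independent Poisson variables. This cannot be correct for the whole histogram, since the vertices compete for a fixed number of edges.

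In this paper we find exactly when it is correct. We give a necessary and sufficient condition that applies to arbitrary sets of connectivities, from the smallest values to the hubs. We then use the method to prove limit laws for two features of the histogram that had been studied only heuristically and numerically. We close with the questions that remain open.

## 2. Earlier results

### 2.1 The connectivity distribution

The rate equations of Refs. [3,4] replaced the mean-field amplitude by the exact limiting law

$$P(k)=\frac{2m(m+1)}{k(k+1)(k+2)},\qquad k\ge m. \tag{1}$$

Bollobás, Riordan, Spencer and Tusnády proved that $N_k\sim nP(k)$ for $k\le n^{1/15}$, in a closely related version of the model [5]. For $m=1$, Brightwell and Luczak extended the concentration of $N_k$ to $k$ of order $(n/\ln n)^{1/3}$ [6]. Ross obtained total variation rates for the connectivity of one randomly chosen vertex [7].

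### 2.2 Fluctuations and independence

For fixed values of $k$ the counts are jointly Gaussian, with nonzero covariances [8–10]. At the other end, the connectivities of the oldest vertices are described in Refs. [11,12]. Between these regimes, Wang recently obtained a Gaussian limit for the cumulative tail counts, with a variance smaller than that of an independent sample ([13] and the earlier work cited there). These results do not give the joint law of a growing family of individual counts.

The closest work to ours is that of Krapivsky and Redner [14]. Assuming that the $N_k$ are independent and Poisson, they predicted the position of the first hole in the histogram and the mean number of distinct connectivities. They asked for a justification of this assumption, and for an explanation of the Gaussian fluctuations that they saw in the number of distinct connectivities. We address both questions. We measure independence on a chosen set of sizes, as Arratia and Tavaré did for random combinatorial structures [15].

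## 3. The scale-free model

We use the sequential version of the model [16], with $m\ge1$ fixed.

(1) *Growth*: Vertices 1 and 2 are joined by $m$ edges. Each vertex $j=3,\dots,n$ then sends $m$ edges, one after another, to older vertices.

(2) *Preferential attachment*: Each of these edges chooses vertex $i<j$ with probability

$$\Pi_i=k_i/w,\qquad w=\sum_{i'<j}k_{i'}, \tag{2}$$

where the connectivities are updated after every edge. Multiple edges are allowed.

From now on $k_i$ is the final connectivity of vertex $i$. The letters $C,c$ denote positive constants that depend only on $m$, and on the order of any moment involved.

For a set $A\subset\{m,m+1,\dots\}$, we compare $(N_k)_{k\in A}$ with independent Poisson variables of means $nP(k)$. Let $d(A)$ be the Hellinger distance between the two joint laws. For laws $\mathsf P,\mathsf Q$ it is defined by $d^2=\frac12\sum(\sqrt{\mathsf P}-\sqrt{\mathsf Q})^2$, and it satisfies

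$$d^2\le d_{TV}\le\sqrt2\,d,\qquad d^2\le \mathrm{KL}(\mathsf P\|\mathsf Q),\qquad \mathsf P(E)\le2\mathsf Q(E)+4d^2 \tag{3}$$

for every event $E$. Here $d_{TV}$ is the total variation distance and KL is the relative entropy. Thus $d\to0$ means that no statistical test can distinguish the two laws. Shrinking $A$ cannot increase $d(A)$.

We divide $A$ into blocks $B_l=A\cap[2^l,2^{l+1})$, of densities $h_l=|B_l|/2^l$. The number of vertices with connectivity of order $2^l$ is of order $M_l=n/4^l$. We define

$$H^2=\sum_l h_l^2\min(1,M_l),\qquad R=\frac1{\sqrt n}\sum_{k\in A}\Big(1+\frac k{\sqrt n}\Big)^{-3}. \tag{4}$$

Our main result has three parts. *For all $n\ge3$ and all $A$,*

$$d(A)^2\le C(H^2+R),\qquad R\le CH. \tag{5}$$

*For every sequence of sets $A_n$, as $n\to\infty$,*

$$d(A_n)\to0\quad\text{if and only if}\quad H(A_n)\to0. \tag{6}$$

*If $n\ge n_0(m)$ and $\max A\le n^{1/4}$, then*

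$$c\min(1,H)\le d(A)\le CH. \tag{7}$$

For example, a window $[k,k+\ell)$ with $k=O(\sqrt n)$ is asymptotically independent and Poisson exactly when $\ell=o(k)$. The criterion also admits very large sets. The primes have $h_l\le C/l$, so the counts at all prime connectivities above any diverging threshold are jointly independent and Poisson in the limit.

We prove (5) in this section and the lower bounds in Section 4.

### 3.1 The connectivity of one vertex

Let

$$W_i=2m(i-1),\qquad \rho_i=\sqrt{i/n},\qquad Z_i=k_1+\dots+k_i,\qquad U_i=Z_i/\mathbb EZ_i-1 .$$

Thus $W_i$ is the total connectivity just after vertex $i$ has placed its edges, and $U_i$ is the relative deviation from the mean. We omit the index $i$ when it is clear.

While vertex $j$ is added, $w$ takes the values $W_{j-1},\dots,W_{j-1}+m-1$. Over all edges later than vertex $i\ge2$, we therefore have $\sum1/w=\frac12\ln(n/i)+O(1/i)$ and $\sum1/w^2=O(1/i)$.

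If a set of older vertices has total connectivity $z$, the next edge multiplies the expectation of $\Gamma(z+p)/\Gamma(z)$ by $1+p/w$, provided $z+p>0$. It follows that $\mathbb EZ_i=(W_i/\rho_i)e^{O(1/i)}$ and $\|k_i\|_p\le C/\rho_i$. It also follows that the positive moments of $1+U_i$ are bounded, as are its moments of order $-1$ (for $i\ge2$) and $-2$ (for $i\ge3$).

As the network grows, the ratio of the running value of $Z_i$ to its mean is a martingale. Its jumps are at most $C/i$, and their conditional variances are at most $Ci^{-1/2}w^{-3/2}$ times the ratio itself. The Burkholder–Rosenthal inequality [17, Theorem 2.11] gives

$$\|U_i\|_p\le Ci^{-1/2}. \tag{8}$$

We now reveal the final connectivities from the youngest vertex to the oldest. Let $\mathcal F_i$ be generated by the $k_j$ with $j>i$. It determines $Z_i$. The later edges that land on the first $i$ vertices choose between vertex $i$ and its predecessors like a Pólya urn started with $m$ and $W_i-m$ balls. These choices have no effect on the younger vertices [11,16]. Hence, for $i\ge2$ and $m\le k\le Z-W+m$,

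$$q_{ik}:=\mathbb P(k_i=k\mid\mathcal F_i)=\binom{k-1}{m-1}\prod_{j=1}^m\frac{W-j}{Z-j}\ \prod_{j=0}^{k-m-1}\frac{Z-W-j}{Z-m-1-j}, \tag{9}$$

and $q_{ik}=0$ otherwise. This law has mean $mZ/W$ and variance $m(W-m)Z(Z-W)/[W^2(W+1)]$. Consequently $U_i$ is a martingale as $i$ decreases, with $U_n=0$ and

$$U_{i-1}-U_i=-\frac{k_i-mZ_i/W_i}{\mathbb EZ_{i-1}}. \tag{10}$$

For $i<n$, we compare (9) with the negative binomial law whose mean is the mean-field value $m/\rho_i$:

$$\nu_{ik}=\binom{k-1}{m-1}\rho_i^m(1-\rho_i)^{k-m},\qquad t=t_{ik}=\frac{k\rho_i}{1-\rho_i}. \tag{11}$$

The variable $t\ge k\rho_i$ measures $k$ on the natural scale of vertex $i$.

*A uniform bound.* For $k\ge k_0:=2m+30$,

$$\nu_{ik}\le\frac{C\rho_i}{(1+t)^{30}},\qquad q_{ik}\le\frac{C\rho_i}{(1+t)^{30}}\Big[\frac1{1+U_i}+(1+U_i)^{29}\Big]. \tag{12}$$

Indeed, keeping two terms of the binomial expansion shows that $\theta^{m-1}(1+\theta/4k)^{-(k-m)}\le C(1+\theta)^{-30}$ for all $\theta\ge0$. Since $1-\rho=(1+t/k)^{-1}$, the first bound follows.

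For the second, put $X=Z-W$ and $\theta=kW/X$. Unless $(m,i)=(1,2)$, we have $W-m-1\ge W/4$, so each factor of the last product in (9) is at most $(1+\theta/4k)^{-1}$. This gives $q_{ik}\le C(W/Z)(1+\theta)^{-30}$. The same holds for $(m,i)=(1,2)$, where $q_{ik}=1/(Z-1)$ and $\theta\le4$ whenever $q_{ik}>0$.

Finally, $X\le8(1-\rho)Z$. This is trivial for $\rho\le1/2$, and follows from $X\le m(n-i)$ otherwise. Thus $\theta\ge ct/(1+U)$, which proves (12).

Averaging gives $\mathbb P(k_i=k)\le C\rho_i(1+t)^{-30}$. This includes $i=1$, because $k_1$ and $k_2$ have the same law.

*An expansion.* Let $i_0$ be a large constant. If $i\ge i_0$, $k\ge m$, $t\le i^{1/10}$ and $|U_i|\le i^{-1/5}$, then

$$\frac{q_{ik}}{\nu_{ik}}=1+s_{ik}U_i+O\Big((1+t)^2\big(U_i^2+1/i\big)\Big)\in[\tfrac12,2],\qquad s_{ik}=\frac{k-m}{k}\,t-m. \tag{13}$$

To see this, write $\rho Z/W=1+u$, so that $u=U+O(1/i)$. As $1/(1-\rho)\le1+t$, the number $X=W(1-\rho+u)/\rho$ is within a factor 2 of $Wk/t$. Hence $k/Z\le Ct/i$.

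The first product in (9) is $\rho^m(1+u)^{-m}[1+O(1/i)]$. The $j$th factor of the second product is

$$\frac XZ\Big[1+\frac{(m+1)X-Wj}{X(Z-m-1-j)}\Big]=(1-\rho)\Big[1+\frac{tu}{k(1+u)}\Big]\Big[1+O\Big(\frac{1+t}Z\Big)\Big].$$

Multiplying these $k-m$ factors and using $(1+t)|u|\le Ci^{-1/10}$ gives (13).

### 3.2 Observing a set of connectivities

Assume that $\min A\ge k_0$. Call $k\in A$ *admissible* for $i$ if $i_0\le i<n$ and $t_{ik}\le i^{1/10}$. Put $a_{ik}=\nu_{ik}$ in that case and $a_{ik}=0$ otherwise, and let

$$\pi_i=\sum_ka_{ik},\qquad\lambda_k=\sum_ia_{ik}.$$

We define the observation $O_i$ to be $k_i$ if $k_i$ is admissible and $|U_i|\le i^{-1/5}$. Otherwise $O_i$ is a blank symbol $*$.

By (8), $\mathbb P(|U_i|>i^{-1/5})\le Ci^{-6}$. Together with (13), this gives

$$\kappa_{ik}:=\mathbb P(O_i=k\mid\mathcal F_i)=a_{ik}(1+s_{ik}U_i+r_{ik})\le2a_{ik},\qquad\|r_{ik}\|_4\le C(1+t)^2/i, \tag{14}$$

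where $r_{ik}=-1-s_{ik}U_i$ on the exceptional event.

Very little is lost in the blanks. For $k\in A$,

$$\mathbb P(k_i=k,\ O_i=*)+(\nu_{ik}-a_{ik})\le C\rho_i(1+k\rho_i)^{-3}\,i^{-2}. \tag{15}$$

This follows from (12). It is immediate for $i<i_0$. For $t>i^{1/10}$ we use $1\le t^{20}/i^2$, and on the exceptional event we use the Cauchy–Schwarz inequality.

As a function of $x=i/n$, $\nu_{ik}$ is unimodal and at most $C/k$. Its integral over $[0,1]$ is a beta integral, equal to $P(k)$. Thus $\sum_i\nu_{ik}=nP(k)+O(1/k)$. We also have $\mathbb EU_i=0$ and $\sum_i\rho_i(1+k\rho_i)^{-3}/i\le C/k$. Equations (14) and (15) then yield

$$|\lambda_k-nP(k)|+|\mathbb EN_k-nP(k)|\le C/k,\qquad\lambda_k\le Cn/k^3. \tag{16}$$

For $k>\sqrt n$, the last bound comes directly from (12).

Next, let $g_i=\rho_i\sum_{k\in A}(1+k\rho_i)^{-3}$. Then $g_1=R$, $g_i\le\sqrt i\,R$, and $\sum_ka_{ik}(1+t)^4\le Cg_i$. With $\omega(x)=\min(x,x^{-2})$ and $\omega_{il}=\omega(2^l\rho_i)$, we have

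$$g_i\le\sum_lh_l\omega_{il},\qquad\sum_l\omega_{il}\le C,\qquad\omega_{il}\le\min(1,M_l),\qquad\sum_i\frac{\omega_{il}}i\le C\min(1,M_l).$$

By the Cauchy–Schwarz inequality, $g_i^2\le C\sum_lh_l^2\omega_{il}$. Hence

$$g_i\le CH,\qquad\sum_i g_i^2/i\le CH^2,\qquad\sum_ig_i/i^2\le CR. \tag{17}$$

### 3.3 Independence of the vertices

The first inequality in (5) is trivial unless $H$ is small. Small $H$ forces $\min A\ge k_0$ and, by (17), $\pi_i\le1/4$, so we assume both. The bound $R\le CH$ is the case $i=1$ of (17), whose proof applies to every $A$.

Let $\mathsf Q$ be the law under which the $O_i$ are independent, with $\mathsf Q(O_i=k)=a_{ik}$. We will show that the true law $\mathsf P$ of $(O_i)$ is close to $\mathsf Q$. The key point is that an observer who sees only the connectivities in $A$ learns little about $U_i$.

Let $\mathcal G_i\subset\mathcal F_i$ be generated by the $O_j$ with $j>i$. Write $\mathbb E'$ and $\mathbb P'$ for conditioning on $\mathcal G_i$, and put $\hat U_i=\mathbb E'U_i$ and $\delta_{ik}=s_{ik}U_i+r_{ik}$. We apply the chain rule for relative entropy and bound each term by the $\chi^2$ divergence. The blank symbol at most doubles this divergence, by the Cauchy–Schwarz inequality. Thus

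$$\mathrm{KL}(\mathsf P\|\mathsf Q)\le2\sum_{i,k}a_{ik}\,\mathbb E(\mathbb E'\delta_{ik})^2\le C\sum_ig_i\big(\mathbb E\hat U_i^2+i^{-2}\big). \tag{18}$$

The estimate $\hat U_i$ is itself a martingale as $i$ decreases. As in filtering theory, we bound its increments. If $\mathbb E'\xi=0$, then $\mathbb E'[\xi;O_i=*]=-\sum_k\mathbb E'[\xi;O_i=k]$. Since $\mathbb P'(O_i=*)\ge1/2$, the Cauchy–Schwarz inequality gives

$$\mathbb E'\big(\mathbb E[\xi\mid\mathcal G_{i-1}]\big)^2\le2\sum_k\frac{(\mathbb E'[\xi;O_i=k])^2}{\mathbb E'\kappa_{ik}}. \tag{19}$$

Now $\hat U_{i-1}-\hat U_i=\mathbb E[\xi_1+\xi_2\mid\mathcal G_{i-1}]$, where $\xi_1=U_{i-1}-U_i$ and $\xi_2=U_i-\hat U_i$. Both have conditional mean zero.

On the event $O_i=k$, Eq. (10) gives $|\xi_1|\le C(1+t)/i$. For $\xi_1$, the right side of (19) is therefore at most $Cg_i/i^2$.

For $\xi_2$, we have $\mathbb E'[\xi_2;O_i=k]=a_{ik}\mathbb E'[\xi_2\delta_{ik}]$. Consider the event on which $\mathbb P'(|U_i|\le i^{-1/5})\ge1/2$. There $\mathbb E'\kappa_{ik}\ge a_{ik}/4$, so this event contributes at most

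$$8\sum_ka_{ik}\,\mathbb E\big[\mathbb E'(U_i^2)\,\mathbb E'(\delta_{ik}^2)\big]\le8\sum_ka_{ik}\|U_i\|_4^2\|\delta_{ik}\|_4^2\le Cg_i/i^2$$

to the expectation of the left side of (19). Its complement has probability at most $Ci^{-6}$, and contributes at most $C\|U_i\|_4^2\,i^{-3}\le Ci^{-4}$.

Summing the orthogonal increments, we obtain $\mathbb E\hat U_i^2\le C\sum_{j>i}g_j/j^2+Ci^{-2}$. We insert this into (18), and use $2g_ig_j\le g_i^2+g_j^2$ and (17):

$$\mathrm{KL}(\mathsf P\|\mathsf Q)\le C\sum_{i<j}\frac{g_ig_j}{j^2}+CR\le C(H^2+R). \tag{20}$$

### 3.4 Independence of the counts

Let $S_k$ be the number of $i$ with $O_i=k$. It remains to show that $S=(S_k)$ is nearly Poisson under $\mathsf Q$. We use a multivariate form of the argument of Kontoyiannis, Harremoës and Johnson [18].

Let $\mathsf M$ be the product of Poisson laws with means $\lambda_k$, over the finitely many $k$ with $\lambda_k>0$. Let $f$ be the density of $S$ with respect to $\mathsf M$. The logarithmic Sobolev inequality of Bobkov and Ledoux [19], in its product form, states that

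$$\mathbb E_{\mathsf M}[f\ln f]\le\sum_k\lambda_k\,\mathbb E_{\mathsf M}\frac{[f(x+\mathbf e_k)-f(x)]^2}{f(x)},$$

where $\mathbf e_k$ is a unit vector. It is stated for positive $f$. Here $f(x)=0$ implies $f(x+\mathbf e_k)=0$, so we may apply it to $f+\varepsilon$ and let $\varepsilon\to0$.

Independence gives $(x_k+1)\mathsf Q(S=x+\mathbf e_k)=\sum_ia_{ik}\mathsf Q(S=x,O_i=*)/(1-\pi_i)$. Equivalently,

$$\frac{f(x+\mathbf e_k)}{f(x)}-1=\mathbb E_{\mathsf Q}\Big[\sum_i\frac{a_{ik}}{\lambda_k}\Big(\frac{\mathbf 1\{O_i=*\}}{1-\pi_i}-1\Big)\ \Big|\ S=x\Big].$$

The summands are independent and centered. By Jensen's inequality,

$$\mathbb E_{\mathsf M}[f\ln f]\le\sum_{k}\sum_i\frac{a_{ik}^2\pi_i}{\lambda_k(1-\pi_i)}\le2\sum_k\max_i a_{ik}\pi_i\le C\sum_{l,l'}h_lh_{l'}\max_i\omega_{il}\omega_{il'}. \tag{21}$$

The product $\omega_{il}\omega_{il'}$ is at most $2^{-|l-l'|}$, and also at most $\min(1,M_l)\min(1,M_{l'})$. Taking the geometric mean of these bounds shows that (21) is at most $CH^2$.

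Replacing the means $\lambda_k$ by $nP(k)$ costs at most $\sum_{k\in A}(\sqrt{\lambda_k}-\sqrt{nP(k)})^2$ in squared Hellinger distance. By (16), a term is at most $Ck/n$ for $k\le\sqrt n$ and $Cn/k^3$ otherwise, so the sum is at most $CR$.

Finally, (15) and (17) show that $S$ differs from $(N_k)_{k\in A}$ with probability at most $CR$. The triangle inequality, together with (3), (20) and (21), proves (5).

If $\max A\le n^{1/4}$, every nonempty block has $h_l\ge2^{-l}\ge M_l^{-1/2}$. Then $R\le\sum_lh_lM_l^{-1/2}\le H^2$, which gives the upper bound in (7).

## 4. Limits of the Poisson description

To show that the condition in (6) is necessary, we first prove that the counts fluctuate less than Poisson variables. We then treat intermediate, small and large connectivities in turn.

### 4.1 The deficit of variance

For a set $B$ of connectivities, let $N(B)=\sum_{k\in B}N_k$ and $\beta_i=\mathbb P(k_i\in B)$. We add the edges one at a time, as in Ref. [13].

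The connectivity of each vertex is a Markov chain by itself. When edge $\alpha$ is added, the conditional probability of $k_i\in B$ therefore changes by $\Delta_{i\alpha}(\xi_{i\alpha}-\Pi_{i\alpha})$. Here $\xi_{i\alpha}$ indicates that the edge chooses $i$, $\Pi_{i\alpha}$ is the probability (2), and $\Delta_{i\alpha}$ is determined by the past. As each edge chooses only one vertex,

$$\operatorname{Var}N(B)=\sum_\alpha\mathbb E\Big[\sum_i\Pi_{i\alpha}\Delta_{i\alpha}^2-\Big(\sum_i\Pi_{i\alpha}\Delta_{i\alpha}\Big)^2\Big].$$

Put $Y_i=\sum_\alpha\Pi_{i\alpha}(1-\Pi_{i\alpha})\Delta_{i\alpha}^2$, so that $\mathbb EY_i=\beta_i(1-\beta_i)$. The conditional expectation of any tail of this sum is the conditional variance of an indicator, which is at most $1/4$. Expanding the square gives $\mathbb EY_i^2\le\beta_i/2$.

Since there are no loops, $\Pi_{i\alpha}\le2/3$. The connectivity of $i$ divided by its mean is a martingale with bounded second moment, and the mean is at most $C\sqrt{w/i}$. Doob's inequality gives $\|\max_\alpha\Pi_{i\alpha}\|_2\le C/i$. Thus

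$$\sum_\alpha\mathbb E\,\Pi_{i\alpha}^2\Delta_{i\alpha}^2\le3\,\mathbb E\big[Y_i\max_\alpha\Pi_{i\alpha}\big]\le C\sqrt{\beta_i}/i,$$

and we arrive at

$$\operatorname{Var}N(B)\le\mathbb EN(B)-\sum_i\beta_i^2+C\sum_i\frac{\sqrt{\beta_i}}i. \tag{22}$$

### 4.2 Intermediate connectivities

Let $L\ge k_0$ be a large constant. Call a block *regular* if $2^l\ge L$, $M_l\ge L^2$ and $h_l\ge M_l^{-1/2}$. Its Poisson mean $\Lambda_l=\sum_{k\in B_l}nP(k)$ is of order $h_lM_l$. We test it with the statistic

$$T_l=\frac{(N(B_l)-\Lambda_l)^2-N(B_l)}{\Lambda_l}.$$

For Poisson counts the $T_l$ are independent, with mean 0 and variance 2. Moreover $T_l\ge-2$ always, because $(N-\Lambda)^2-N+2\Lambda=(\Lambda-N+1)^2+N-1\ge0$ for integers $N\ge0$.

In the network, (12) gives $\beta_i\le Ch_lx(1+x)^{-30}$, with $x=\sqrt{i/M_l}$. Hence the last term of (22) is at most $C\sqrt{h_l}$, and $\sum_{i>C_1M_l}\beta_i\le Ch_lM_l/C_1$. By (16), $\sum_i\beta_i=\Lambda_l+O(h_l)$. For large $C_1$ and $L$, the first $C_1M_l$ vertices thus contribute at least $\Lambda_l/2$ to this sum, so $\sum_i\beta_i^2\ge ch_l\Lambda_l$. Since $h_l^{3/2}M_l\ge\sqrt L$, Eq. (22) yields

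$$\mathbb ET_l\le-ch_l+\frac{C}{\sqrt{h_l}\,M_l}\le-c_1h_l, \tag{23}$$

where $c_1>0$ does not depend on the large constant $L$.

For a collection $G$ of regular blocks, put $T_G=\sum_{l\in G}h_lT_l$ and $H_G^2=\sum_{l\in G}h_l^2$. Then $\mathbb ET_G\le-c_1H_G^2$. We must exclude the possibility that this shift is caused by a rare event. We claim that, whenever $H_G\le1/4$,

$$\mathbb E\big(-T_G-H_G^{1/2}\big)_+\le C_2H_G^{5/2}. \tag{24}$$

For Poisson counts, apply $e^{-x}\le1-x+x^2/2$ to $x=\theta h_l(T_l+2)\ge0$. This gives $\mathbb Ee^{-\theta T_G}\le e^{3\theta^2H_G^2}$ for $\theta>0$, so the event $T_G<-H_G^{1/2}$ has probability at most $e^{-1/(12H_G)}\le CH_G^2$. Regularity implies $R\le H_G^2$. By (3) and (5), the same event has probability at most $CH_G^2$ in the network.

We prove (24) by induction on the number of blocks, the empty collection being trivial. Split $G$ into a single block and two collections $G',G''$, with $H_{G'}^2,H_{G''}^2\le H_G^2/2$. The single block contributes at least $-2H_G\ge-H_G^{1/2}$ to $T_G$. Therefore

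$$(-T_G-H_G^{1/2})_+\le(-T_{G'}-H_{G'}^{1/2})_++(-T_{G''}-H_{G''}^{1/2})_++2H_G^{1/2}\mathbf 1\{T_G<-H_G^{1/2}\}.$$

The expectation of the right side is at most $(2^{-1/4}C_2+C)H_G^{5/2}$. For large $C_2$ this proves (24).

Now suppose that $H_G\le H_0$, a small constant. Let $\tilde T$ be $T_G$ clipped to the interval $[-H_G^{1/2},z_0]$, where $z_0=\max(1,2/c_1)$. In the network, (23) and (24) give $\mathbb E\tilde T\le-c_1H_G^2/2$. For Poisson counts, the bound $\tilde T\ge T_G-T_G^2/(4z_0)$ gives $\mathbb E\tilde T\ge-c_1H_G^2/4$, while $\mathbb E\tilde T^2\le2H_G^2$.

By the Cauchy–Schwarz inequality, the two means differ by at most $\sqrt2\,d$ times the sum of the two $L^2$ norms of $\tilde T$. These norms differ by at most $\sqrt2\,z_0d$. Hence

$$c_1H_G^2/4\le4H_Gd+2z_0d^2,$$

which forces $d\ge cH_G$.

If $H_G>H_0$, we pass to a subset with $H_0/4\le H\le H_0$. When all densities are at most $H_0/2$, we do this by discarding blocks. Otherwise we keep one dense block and thin it, which preserves regularity if $L\ge8/H_0$. Thus, for every collection of regular blocks,

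$$d\ge c\min(1,H_G). \tag{25}$$

### 4.3 Small and large connectivities

*Fixed $k$.* Suppose that $d(\{k\})\to0$ along a subsequence. Then $\mathbb EN_k/n\to P(k)$, and $(N_k-nP(k))/\sqrt{nP(k)}$ tends to a standard Gaussian. By Fatou's lemma, $\liminf\operatorname{Var}N_k/(nP(k))\ge1$. However, (22) gives

$$\operatorname{Var}N_k\le\mathbb EN_k-(\mathbb EN_k)^2/n+C\ln n,$$

so the same ratio is asymptotically at most $1-P(k)$. This contradiction shows that $\liminf d(\{k\})>0$.

If $\max A\le n^{1/4}$ and $n$ is large, then either $A$ contains some $k<2L$, or all its nonempty blocks are regular. Together with (25), this completes the proof of (7).

*The hubs.* Suppose that a block has $h_l\ge\varepsilon$ and $\varepsilon\le M_l\le1/\varepsilon$. Its Poisson count is at least $2j$ with probability at least $(c_\varepsilon/j)^{2j}$, for every $j\ge1$.

In the network, the events $k_i\ge2^l$ are negatively correlated. To see this, apply the decomposition of Section 4.1 to $B=[2^l,\infty)$, for which $\Delta_{i\alpha}\ge0$. Write the conditional probabilities before an edge as $v_i+\Pi_i\Delta_i$. For any set of vertices, the expectation of their product after the edge is

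$$\prod_iv_i+\sum_i\Pi_i\Delta_i\prod_{i'\ne i}v_{i'}\le\prod_i(v_i+\Pi_i\Delta_i).$$

The product is thus a supermartingale, and the probability that all these events occur is at most the product of their probabilities.

By (12), $\mathbb P(k_i\ge2^l)\le C_\varepsilon i^{-14}$ for large $n$. If $N(B_l)\ge2j$, then at least $j$ vertices with $i>j$ have $k_i\ge2^l$. This has probability at most $(C_\varepsilon j^{-13})^j$. For a large fixed $j$, this is less than half of the Poisson lower bound, so $d$ stays bounded away from zero.

We can now finish the proof of (6). Sufficiency follows from (5). Conversely, let $d(A_n)\to0$, and fix $\varepsilon<L^{-2}$. The two arguments above show that $A_n$ eventually avoids every fixed $k$, and that $h_l\to0$ on the boundedly many blocks with $\varepsilon\le M_l\le1/\varepsilon$. By (25), the regular blocks contribute $o(1)$ to $H^2$. Every remaining block has either $M_l<\varepsilon$, or $M_l>1/\varepsilon$ and $h_l^2<1/M_l$. Together these contribute at most $C\varepsilon$. Letting $\varepsilon\to0$ gives $H(A_n)\to0$.

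## 5. Holes and distinct connectivities

The histogram becomes sparse near $K=[2m(m+1)n]^{1/3}$, where $nP(k)$ is of order one. We consider two quantities introduced in Ref. [14].

### 5.1 The first hole

Let $F$ be the smallest $k\ge m$ with $N_k=0$, and let $b_n=\ln K-\frac43\ln\ln K-\ln3$. We show that, for every real $\xi$,

$$\mathbb P\big(K^3/F^3-b_n\le\xi\big)\to\exp(-e^{-\xi}). \tag{26}$$

The event in (26) says that there is no hole below $x_\xi=K(b_n+\xi)^{-1/3}$. Comparing the sum with an integral, we find

$$\sum_{m\le k<x_\xi}e^{-nP(k)}=\frac K3\int_{b_n+\xi}^\infty e^{-v}v^{-4/3}dv+o(1)\to e^{-\xi}.$$

For $\xi'>\xi$, the window $[x_{\xi'},x_\xi)$ has $H=O(1/\ln n)$. By (5), the probability that it contains no hole tends to $\exp(-e^{-\xi}+e^{-\xi'})$.

For a single $k$, Eqs. (3) and (5) give $\mathbb P(N_k=0)\le2e^{-nP(k)}+Ck^{-2}+Cn^{-1/2}$. A hole in $[k_*,x_{\xi'})$ therefore has probability at most $2e^{-\xi'}+C/k_*+o(1)$.

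For each fixed $k<k_*$, applying (13) to the vertices $n/3\le i\le n/2$ shows that $\mathbb EN_k$ is of order $n$. Then (22) and Chebyshev's inequality give $\mathbb P(N_k=0)\to0$. Letting $\xi'$ and $k_*$ tend to infinity proves (26).

### 5.2 The number of distinct connectivities

Let $D$ be the number of $k$ with $N_k>0$. We show that

$$\frac{D-\Gamma(2/3)K}{\sqrt K}\ \Longrightarrow\ \mathcal N(0,\sigma_m^2), \tag{27}$$

where

$$\sigma_m^2=(2^{1/3}-1)\,\Gamma(2/3)-\frac{(2m+1)!}{(m!)^2}\int_0^\infty\!\!\int_0^\infty\frac{(yz)^{m-1}\,e^{-y^{-3}-z^{-3}}}{(y+z)^{2m+2}}\,dy\,dz>0. \tag{28}$$

The first term of (28) is the variance for independent counts, familiar from Karlin's occupancy problem [20]. The second term appears because $D$ depends on a range of connectivities on which $H$ is not small.

*Decomposition.* Take $A=\{k\ge k_0\}$ in Section 3.2, where $H$ was not assumed small. Here $R\le C$. By (15) and (17), $D$ differs from the number of distinct observed values by a quantity of bounded mean.

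Let $b_{ik}=\prod_{j<i}(1-a_{jk})$, so that $\sum_ia_{ik}b_{ik}\le\min(1,\lambda_k)$. Let $I_{ik}$ indicate that no $j>i$ has $O_j=k$. A telescoping sum and (14) give

$$\mathbf 1\{k\text{ is observed}\}-1+\prod_i(1-a_{ik})=\sum_iI_{ik}b_{ik}\Big[\big(\mathbf 1\{O_i=k\}-\kappa_{ik}\big)+a_{ik}s_{ik}U_i+a_{ik}r_{ik}\Big]. \tag{29}$$

Another telescoping sum gives $0\le e^{-\lambda_k}-\prod_i(1-a_{ik})\le\sum_ia_{ik}^2b_{ik}\le C/k$. We use this for $k\le\sqrt n$, and the bound $\lambda_k\le Cn/k^3$ beyond. With (16),

$$\sum_k\Big[1-\prod_i(1-a_{ik})\Big]=\sum_k\big(1-e^{-nP(k)}\big)+O(\ln n)=\Gamma(2/3)K+O(\ln n).$$

After summation over $k$, the $r_{ik}$ terms of (29) have $L^1$ norm at most $C\sum_ig_i/i\le C\ln n$. We call the other two terms the martingale term and the drift term.

*Connectivities outside $J=[\varepsilon K,K/\varepsilon]$.* Their martingale term has variance at most $2\sum_{k\notin J}\min(1,\lambda_k)\le C\varepsilon K$.

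By (8), the drift term of a given $k$ has $L^1$ norm at most $C\sum_ia_{ik}b_{ik}(1+t)i^{-1/2}$. By (12), this is at most $C\sqrt n/k^2$, which we use for $k>K/\varepsilon$. For $k<\varepsilon K$ it is at most $CK^{-1/2}$. Indeed, each $i\le K$ contributes at most $Cn^{-1/2}$, while $(1+t)i^{-1/2}\le CK^{-1/2}$ for admissible pairs with $i>K$. The total drift from outside $J$ is therefore at most $C\varepsilon\sqrt K$ in $L^1$.

*Connectivities in $J$.* Constants may now depend on $\varepsilon$. Put $\chi_i=\min(1,K^2/i^2)$. By (12), $a_{ik}(1+t)^4\le C\chi_i/K$ for $k\in J$.

Let $\bar I_{ik}=\prod_{j>i}(1-a_{jk})$. For distinct $k,k'\in J$, the covariance of $I_{ik}$ and $I_{ik'}$ under $\mathsf Q$ is $O(1/K)$. Applying (20) to the set $\{k,k'\}$, we get $\mathbb E(I_{ik}-\bar I_{ik})(I_{ik'}-\bar I_{ik'})=o(1)$ uniformly. Thus, in any sum over $k\in J$ with deterministic weights $O(\chi_i/K)$, we may replace $I_{ik}$ by $\bar I_{ik}$ at an $L^2$ cost of $o(\chi_i)$.

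In the drift term, this replacement costs $o(\sum_i\chi_ii^{-1/2})=o(\sqrt K)$. Write $U_j=\sum_{i>j}(U_{i-1}-U_i)$. The contribution of $J$ then becomes $\sum_i\eta_i$, with martingale differences

$$\eta_i=\sum_{k\in J}I_{ik}b_{ik}\big(\mathbf 1\{O_i=k\}-\kappa_{ik}\big)+(U_{i-1}-U_i)\sum_{j<i}\sum_{k\in J}\bar I_{jk}b_{jk}a_{jk}s_{jk}.$$

The double sum is $O(\min(i,K))$, and $\|U_{i-1}-U_i\|_4\le C/i$ by (10). Hence $\mathbb E\eta_i^2+\mathbb E\eta_i^4\le C\chi_i$, and the Lyapunov condition holds on the scale $\sqrt K$.

*The limiting variance.* Let $i/K\to x$ and $k/K\to y$, and put $u=y\sqrt{2m(m+1)x}$. Then $s_{ik}\to u-m$, and

$$Ka_{ik}\to f(x,y)=\frac{u^me^{-u}}{(m-1)!\,y},\qquad b_{ik}\to b(x,y)=e^{-\int_0^xf(x',y)dx'},\qquad\bar I_{ik}b_{ik}\to\varphi(y)=e^{-y^{-3}}.$$

With integrals over $\varepsilon\le y\le1/\varepsilon$, define

$$\Phi(x)=\int f\varphi\,dy,\qquad\Psi(x)=\int(u-m)f\varphi\,dy,\qquad\Theta(x)=\frac1{2mx}\int_0^x\Psi.$$

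We use (10), the variance of the law (9), and the replacement of $I$ by $\bar I$. They show that $\mathbb E[\eta_i^2\mid\mathcal F_i]$ converges in probability to

$$\mathcal V(x)=\int f\varphi b\,dy-\Phi^2-2\Theta\Psi+m\Theta^2 .$$

The convergence also holds in $L^1$, by the fourth moment bound. By dominated convergence, $K^{-1}\sum_i\mathbb E[\eta_i^2\mid\mathcal F_i]\to\int_0^\infty\mathcal V\,dx$ in $L^1$. The martingale central limit theorem [17, Corollary 3.1] now shows that $K^{-1/2}\sum_i\eta_i$ is asymptotically Gaussian with this variance.

Integration by parts gives $\int2\Theta\Psi=2m\int\Theta^2$. Since $\Psi=-2x\Phi'$, we have $m\Theta=\bar\Phi-\Phi$, where $\bar\Phi=x^{-1}\int_0^x\Phi$. A second integration by parts gives $\int\bar\Phi^2=2\int\Phi\bar\Phi$, so that $m^2\int\Theta^2=\int\Phi^2$. Finally, $\int_0^\infty fb\,dx=1-\varphi$. Altogether,

$$\int_0^\infty\mathcal V\,dx=\int\varphi(1-\varphi)\,dy-\Big(1+\frac1m\Big)\int_0^\infty\Phi^2dx.$$

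The factor $1+1/m$ is the one found for tail counts in Ref. [13]. We let $\varepsilon\to0$, use the bounds outside $J$, and carry out the integral over $x$. This yields (27) and the formula in (28).

For positivity, note that $\mathcal V-\int f\varphi(b-\varphi)\,dy$ is the variance of $\varphi(y)\mathbf 1\{\varepsilon\le y\le1/\varepsilon\}-\Theta(u-m)$ under the density $f(x,\cdot)$. Hence $\sigma_m^2\ge\int_0^\infty\varphi\,(1-\varphi-y^{-3}\varphi)\,dy>0$.

## 6. Discussion and conclusions

We end with some consequences of these results and some of their limitations.

(i) The criterion involves $\sum h_l^2$ rather than $\sum h_l$. One factor of the density is the chance that a vertex is observed. The other is the fraction of the variance of $U_i$ that earlier observations reveal. This is why the primes qualify, although the sum of their reciprocals diverges.

(ii) Logarithmic bins of fixed width have $h_l$ of order one. By (22) and the estimates of Section 4.2, Poisson error bars on such bins overstate the variance by a factor bounded away from one, for $1\ll k\ll\sqrt n$. They become correct as the relative width of the bin tends to zero.

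(iii) The criterion (6) holds at all scales, but we have matching rates only for $k\le n^{1/4}$ and for regular blocks. We have not determined the exact rate for very sparse sets of larger connectivities, where the term $R$ dominates (5).

(iv) Our proofs use the exact urn formula (9). For $m=1$ the model is the usual BA tree. For $m\ge2$, we have not treated the variants that forbid multiple edges or that update the connectivities only after all $m$ edges are placed. Nonlinear attachment also remains open.

The mean-field theory of Ref. [2] treats each vertex separately and predicts the average histogram. Equation (6) identifies the parts of a single histogram on which independence, with the corrected law (1), gives the full joint distribution. Equation (28) shows the size of the correction for one natural quantity that lies outside this range.
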